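\documentclass[aps,prd,amsmath,amssymb,nofootinbib,11pt]{revtex4}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\GeV}{\,\text{GeV}}
\begin{document}

\title{\boldmath Form-factor-independent bounds on the
$B_s^0\to X(3872)\pi^+\pi^-(K^+K^-)$ and
$B_s^0\to\psi(2S)\pi^+\pi^-(K^+K^-)$ processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the ratio $r$ of the $B_s^0\to X(3872)\pi^+\pi^-$ and
$B_s^0\to\psi(2S)\pi^+\pi^-$ couplings without modeling the final-state
interaction. For $\B[X(3872)\to J/\psi\pi^+\pi^-]=4.1\%$, the measured rates
require $r\ge0.88$ for any dipion amplitudes. If the $J/\psi$ and $\psi(2S)$
amplitudes have the same shape, then $0.91\le r\le1.18$, and we give the
interval for any bounded violation of this condition. The limits share an
experimental uncertainty of $18\%$. The recently reported value
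$r\approx1/2$ results from a common normalization of two event samples whose
detection probabilities differ by a factor of about five. We also show that
the charmonium state $\chi_{c1}(1P)$ has a coupling ratio $0.51\pm0.04$ in the
$\phi$ mode, so a ratio of one half would not signal an exotic state. For an
$s\bar s$ source, the ratio
$\B[B_s^0\to\psi(2S)(K^+K^-)_{S\text{-wave}}]/\B[B_s^0\to\psi(2S)\pi^+\pi^-]$
is at most $0.90\pm0.09$ for equal shapes, and at most $1.22\pm0.13$ for the
chiral vertex with which a value of $2.1$--$2.2$ was predicted. Finally, we
propose a test in $B_s^0\to\chi_{c1}(1P)\pi^+\pi^-$ that needs no absolute
$X(3872)$ branching fraction.
\end{abstract}

\maketitle

\section{Introduction}

More than twenty years after its discovery~\cite{Belle}, it is still debated
how much of the $X(3872)$ is a $D\bar D^*$ molecule, a compact four-quark
state or a $c\bar c$ state. Reviews can be found in
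Refs.~\cite{Guo,Esposito,Brambilla,Dai}. One way to study the question is to
compare its production in beauty decays with that of ordinary charmonia. The
LHCb Collaboration has measured the ratios
\begin{equation}
\R_h=\frac{\B[B_s^0\to X(3872)h]\;b_X}{\B[B_s^0\to\psi(2S)h]\;b_\psi}\,,
\qquad b_Y\equiv\B[Y\to J/\psi\pi^+\pi^-]\,,
\end{equation}
for $h=\pi^+\pi^-$~\cite{LHCbXpipi} and $h=\phi$~\cite{LHCbXKK}, with the
results
\begin{equation}\label{eq:data}
\R_{\pi\pi}=(6.8\pm1.1\pm0.2)\times10^{-2}\,,\qquad
\R_\phi=(2.42\pm0.23\pm0.07)\times10^{-2}\,.
\end{equation}

So far these rates have been related to couplings through models of the
light-meson system. Reference~\cite{Fact} used factorization with an
intermediate $f_0(980)$. Wang, Geng, Li and Xie~\cite{Wang} treated the
final-state interaction (FSI) in the chiral unitary approach, and concluded
that the two states are produced at very different rates. The most complete
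analysis is that of Chen~\cite{Chen}, who combined chiral contact vertices
with the scalar form factors of Refs.~\cite{Daub,Ropertz} in a nine-parameter
fit. The $X(3872)$ couplings came out about half as large as those of the
$\psi(2S)$, which was taken as evidence against a pure charmonium state. The
same fit predicts a non-$\phi$ $\psi(2S)K^+K^-$ rate about twice the
$\psi(2S)\pi^+\pi^-$ rate.

In this work we show that the coupling ratio can be confined to a narrow
interval with no FSI model. It depends on the spectrum only through the
average of a known kinematic function, and this average can be bounded by
monotonicity and convexity. The technique is that of the classical
Chebyshev--Markov inequalities~\cite{Karlin}, and the $P$-wave weight of the
spectra is the one already used by LHCb~\cite{LHCbXpipi}. To our knowledge the
bounds themselves are new. Every FSI model that reproduces the input rates and
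meets the stated conditions must obey them. We perform no fit: all numbers
follow from closed formulas and published measurements.

The bounds are derived in Sec.~\ref{theor}. They are evaluated and compared
with Ref.~\cite{Chen} in Sec.~\ref{pheno}, and Sec.~\ref{conclu} contains our
conclusions.

\section{Theoretical framework}\label{theor}

\subsection{\boldmath Amplitudes of the $B_s^0\to Y\pi^+\pi^-(K^+K^-)$
processes}

We label the $J/\psi$, $\psi(2S)$ and $X(3872)$ by $Y=J,\psi,X$. Let $M$ be the
$B_s^0$ mass and $s$ the squared mass of the pair $P^+P^-$, with $P=\pi,K$. The
momentum of $Y$ in the $B_s^0$ rest frame is
\begin{equation}
q_Y=\frac{\sqrt{\lambda_Y}}{2M}\,,\qquad
\lambda_Y=\big[(M+m_Y)^2-s\big]\big[s_Y-s\big]\,,\qquad s_Y=(M-m_Y)^2\,,
\end{equation}
and we set $q_Y=0$ for $s>s_Y$. A spin-1 particle recoiling against an
$S$-wave pair is emitted in a $P$ wave. We therefore define reduced amplitudes
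$f_Y^P$ by
\begin{equation}\label{eq:f}
\frac{\dd\Gamma_Y^P}{\dd s}=N\,\sigma_P\,q_Y^3\,|f_Y^P(s)|^2\,,\qquad
\sigma_P=\sqrt{1-4m_P^2/s}\,,
\end{equation}
with a constant $N$ common to all $Y$. For pions $\Gamma_Y^\pi$ is the full
rate, and for kaons $\Gamma_Y^K$ is the $S$-wave rate. Equation~\eqref{eq:f}
is a definition and does not restrict the dynamics.

The coupling ratio is defined as the root-mean-square ratio of the reduced
amplitudes, taken over the same phase space:
\begin{equation}\label{eq:r}
r^2=\frac{\int\dd s\,\sigma_\pi q_X^3|f_X^\pi|^2}
         {\int\dd s\,\sigma_\pi q_X^3|f_\psi^\pi|^2}\,.
\end{equation}
If the amplitudes are proportional, $r$ is the modulus of the constant of
proportionality. In general $r$ lies between the smallest and the largest
value of $|f_X^\pi/f_\psi^\pi|$.\footnote{Equation~\eqref{eq:f} corresponds to
the nonrelativistic vertex $\mathbf q\cdot\boldsymbol\epsilon$. With the
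covariant vertex $p_{B_s}\!\cdot\epsilon$, every value of $r$ below is
multiplied by $m_X/m_\psi=1.05$.}

The $S$-wave amplitudes of Ref.~\cite{Chen} are the special case
\begin{equation}\label{eq:fact}
f_Y^P(s)=V_Y(s)\,F_P(s)\,,
\end{equation}
where $F_P$ is proportional to the strange scalar form factor and
\begin{equation}\label{eq:V}
V_Y(s)=g_Y(s-2m_K^2)+\frac{h_Y}{2}
\Big[s+q_Y^2\Big(1-\frac{\sigma_K^2}{3}\Big)\Big]\,.
\end{equation}
In the notation of that paper, $(g_\psi,h_\psi)=(g_1,h_1)$ and
$(g_X,h_X)=(\tilde g_1-\sqrt2\tilde g_8,\,\tilde h_1-\sqrt2\tilde h_8)$. Our
bounds on $r$ use neither Eq.~\eqref{eq:fact} nor Eq.~\eqref{eq:V}.

\subsection{Properties of the kinematic functions}

We need three ratios of phase-space factors,
\begin{equation}
x(s)=\frac{q_\psi^3}{q_J^3}\,,\qquad
k(s)=\frac{q_X^3}{q_\psi^3}\,,\qquad
y(s)=\frac{q_X^3}{q_J^3}=x(s)\,k(s)\,.
\end{equation}
Table~\ref{tab:kin} lists them at the points $s_i$ used below. We write
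$x_i=x(s_i)$, and similarly for $k$ and $y$.

\begin{table}
\caption{\label{tab:kin}Kinematic functions for $M=5.36693$, $m_J=3.09690$,
$m_\psi=3.68610$ and $m_X=3.87164\GeV$~\cite{PDG}, with charged pion and kaon
masses. The $\lambda_Y$ are in $\text{GeV}^4$.}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 & $\sqrt s$ [GeV] & $\lambda_J$ & $\lambda_\psi$ & $\lambda_X$ & $x$ & $k$ & $y$\\
\hline
$s_0=4m_\pi^2$ & 0.2791 & 363.17 & 224.94 & 184.02 & 0.4875 & 0.7399 & 0.3607\\
$s_1$          & 0.89   & 308.95 & 165.02 & 122.09 & 0.3904 & 0.6364 & 0.2484\\
$s_K=4m_K^2$   & 0.9874 & 295.24 & 149.84 & 106.40 & 0.3616 & 0.5984 & 0.2164\\
$s_2$          & 1.07   & 282.54 & 135.79 & 91.87  & 0.3332 & 0.5565 & 0.1854\\
$s_3$          & 1.30   & 242.23 & 91.12  & 45.67  & 0.2307 & 0.3548 & 0.0819\\
$s_4$          & 1.47   & 207.88 & 53.01  & 6.239  & 0.1288 & 0.0404 & 0.0052\\
$s_X$          & 1.4953 & 202.45 & 46.98  & 0      & 0.1118 & 0      & 0\\
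\end{tabular}
\end{ruledtabular}
\end{table}

The first property is that \emph{$q_a/q_b$ decreases with $s$ whenever
$m_a>m_b$}. Indeed,
\begin{equation}\label{eq:dlog}
-\frac{\dd\ln\lambda_Y}{\dd s}=\frac1{(M+m_Y)^2-s}+\frac1{(M-m_Y)^2-s}\,.
\end{equation}
The derivative of the right-hand side with respect to $m_Y$ is
$2[\varphi(M-m_Y)-\varphi(M+m_Y)]$, where $\varphi(z)=z/(z^2-s)^2$. It is
positive because $\varphi$ decreases for $z>\sqrt s$. In particular, $x$, $k$
and $y$ are nonincreasing.

The second property is that \emph{$y$ is a convex function of $x$}. To prove
it, define
\begin{equation}
\Delta_Y=m_Y^2-m_J^2\,,\quad D_Y=2M^2-m_Y^2-m_J^2\,,\quad
\omega=M^2+m_J^2-s\,,\quad G_Y=D_Y+2s+\frac{\lambda_J}{\omega}\,.
\end{equation}
From $\lambda_J=\omega^2-4M^2m_J^2$ and
$\lambda_Y=\lambda_J-\Delta_Y(D_Y+2s)$ one obtains
$\dd(\lambda_Y/\lambda_J)/\dd s=-2\omega\Delta_YG_Y/\lambda_J^2$. For $s<s_X$
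this gives
\begin{equation}\label{eq:slope}
\frac{\dd y}{\dd x}=\frac{q_X}{q_\psi}\,\frac{\Delta_X}{\Delta_\psi}\,
\frac{G_X}{G_\psi}\,.
\end{equation}
We have $0<\dd G_Y/\dd s=\lambda_J/\omega^2<1$,
$G_\psi-G_X=m_X^2-m_\psi^2<1.41\GeV^2$ and $G_\psi>G_X>33\GeV^2$. Together with
Eq.~\eqref{eq:dlog}, these imply
\begin{align}
\frac{\dd}{\dd s}\ln\frac{G_X}{G_\psi}&<0.0013\GeV^{-2}\,,\nonumber\\
\frac{\dd}{\dd s}\ln\frac{q_X}{q_\psi}
&<\frac12\Big[\frac1{(M+m_\psi)^2-s_X}-\frac{s_\psi-s_X}{s_\psi s_X}\Big]
<-0.04\GeV^{-2}\,.
\end{align}
The slope~\eqref{eq:slope} thus decreases with $s$, that is, it increases with
$x$. It vanishes at $s_X$, and $y=0$ for $s_X\le s\le s_\psi$. Hence $y(x)$ is
convex over the whole range.

A convex function lies above its tangents. At $s_4$, Eq.~\eqref{eq:slope}
gives the slope $0.3431\times1.3509\times0.9685=0.449$, so this tangent
crosses zero at $x_*=x_4-y_4/0.449=0.1172$. Using the tangent for $x\ge x_*$
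and $y\ge0$ for $x<x_*$, we find
\begin{equation}\label{eq:tangent}
y\ge L\,(x-x_*)\qquad\text{for all $s$ and all }0\le L\le0.448\,.
\end{equation}

\subsection{Bounds on the coupling ratio}

Since $q_X^3=k\,q_\psi^3$, Eqs.~\eqref{eq:f} and~\eqref{eq:r} give the exact
relation
\begin{equation}\label{eq:master}
r^2=\frac{\rho}{\bar k}\,,\qquad
\rho\equiv\frac{\Gamma_X^\pi}{\Gamma_\psi^\pi}=\R_{\pi\pi}\frac{b_\psi}{b_X}\,,
\qquad
\bar k\equiv\frac1{\Gamma_\psi^\pi}\int k(s)\,\dd\Gamma_\psi^\pi\,.
\end{equation}
The shape of the $X(3872)$ spectrum has dropped out. Because $k\le k_0$, we
obtain for arbitrary amplitudes
\begin{equation}\label{eq:bound0}
r^2\ge\rho/k_0\,.
\end{equation}

An upper bound on $r$ requires some knowledge of the $\psi(2S)$ spectrum. We
take it from the much better measured $J/\psi$ mode. Let $W$ be the fraction of
$\Gamma_J^\pi$ in the window $I=[s_1,s_2]$ around the $f_0(980)$, and write
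\begin{equation}\label{eq:kappa}
|f_\psi^\pi(s)|^2=c(s)\,|f_J^\pi(s)|^2\,,\qquad
c_{\min}\le c(s)\le\kappa\,c_{\min}\qquad(s_0\le s\le s_\psi)\,.
\end{equation}
The constant $c_{\min}>0$ is arbitrary, so no universality of the couplings is
assumed. The number $\kappa\ge1$ measures the difference in shape. It equals 1
if both amplitudes are constant multiples of the same form factor, which is
how the $J/\psi$ amplitude is described in Ref.~\cite{Daub}.

Let $\eta=\kappa(1-W)/W$. For $\eta\ge0.7$ our result is
\begin{equation}\label{eq:bound}
L\equiv\frac{y_2}{x_2+\eta\,x_*}\;\le\;\bar k\;\le\;
U\equiv\frac{y_1+\eta\,y_0}{x_1+\eta\,x_0}\,,
\qquad\text{and hence}\qquad \frac\rho U\le r^2\le\frac\rho L\,.
\end{equation}

For the proof, introduce the positive measure $\dd\nu=c\,\dd\Gamma_J^\pi$ on
$[s_0,s_\psi]$, and let $I^c$ be the complement of $I$ in this range. Then
$\dd\Gamma_\psi^\pi=x\,\dd\nu$. Equation~\eqref{eq:kappa} gives
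$\nu(I)\ge c_{\min}W\Gamma_J^\pi$ and
$\nu(I^c)\le\kappa c_{\min}(1-W)\Gamma_J^\pi$. Therefore
\begin{equation}
\bar k=\frac{\int y\,\dd\nu}{\int x\,\dd\nu}\,,\qquad
\nu(I^c)\le\eta\,\nu(I)\,.
\end{equation}

Consider the lower bound first. The condition $\eta\ge0.7$ ensures
$L<0.448<k_2$. On $I$, both factors of $y-Lx=x(k-L)$ are positive and
decreasing, so $y-Lx\ge y_2-Lx_2$. On $I^c$, Eq.~\eqref{eq:tangent} gives
$y-Lx\ge-Lx_*$. Thus
\begin{equation}
\int(y-Lx)\,\dd\nu\ge\nu(I)\big[y_2-Lx_2-\eta Lx_*\big]=0\,.
\end{equation}

For the upper bound, note that $U$ is a weighted mean of $k_1$ and $k_0$, so
$U\le k_0$. It follows that $y-Ux=x(k-U)\le x_0(k_0-U)=y_0-Ux_0$ everywhere,
and the last quantity is nonnegative. On $I$, the convex function $y-Ux$ of $x$
is largest at an endpoint. That endpoint is $s_1$, because
$(y_1-y_2)/(x_1-x_2)=1.10>U$. Thus
\begin{equation}
\int(y-Ux)\,\dd\nu\le\nu(I)\big[y_1-Ux_1+\eta(y_0-Ux_0)\big]=0\,,
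\end{equation}
which completes the proof.

Little more can be extracted from $W$ and $\kappa$ alone. A measure
concentrated near $s_1$ and $s_0$, with weights $1:\eta$, approaches $U$. A
measure concentrated near $s_2$ and $s_X$ gives $L$ with $x_*$ replaced by
$0.1118$, which is less than $3\%$ above $L$ for $\eta\le3$.

\subsection{\boldmath Bounds on the $S$-wave $K^+K^-$ rates}

In this subsection we assume Eq.~\eqref{eq:fact}, with arbitrary functions
$F_\pi$ and $F_K$. This is the usual description of production from an
$s\bar s$ source~\cite{Daub,Ropertz,Chen}. It neglects the higher dipion waves,
which are at the percent level in the $J/\psi$ mode~\cite{LHCbphis}. The ratio
of spectra
\begin{equation}
t_Y(s)=\frac{\dd\Gamma_Y^P/\dd s}{\dd\Gamma_J^P/\dd s}
=\frac{q_Y^3|V_Y|^2}{q_J^3|V_J|^2}
\end{equation}
is then the same for pions and kaons. Consequently
$\Gamma_Y^K\le\Gamma_J^K\sup_{s\ge s_K}t_Y$ and
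$\Gamma_Y^\pi\ge W\Gamma_J^\pi\inf_It_Y$, so that
\begin{equation}\label{eq:Q}
Q_Y\equiv\frac{\Gamma_Y^K}{\Gamma_Y^\pi}\le T_Y\,\frac{Q_J}{W}\,,\qquad
T_Y=\frac{\sup_{s\ge s_K}t_Y}{\inf_It_Y}\,.
\end{equation}
If $V_Y/V_J$ is constant, monotonicity gives
\begin{equation}\label{eq:T1}
T_\psi=x_K/x_2=1.085\,,\qquad T_X=y_K/y_2=1.167\,.
\end{equation}
If $|V_Y/V_J|^2$ varies by some factor above $s_1$, then $T_Y$ grows by at most
that factor.

A sharper estimate is available for the vertex~\eqref{eq:V}.
Reference~\cite{Chen} uses the same couplings for the $J/\psi$ and the
$\psi(2S)$. We need only that $\gamma=g_Y/h_Y$ is the same, with $\gamma=1.189$
in Fit~I and $1.198$ in Fit~II. Then
\begin{equation}
t_\psi=x\,\Big(\frac{\beta+x^{2/3}}{\beta+1}\Big)^2\,,\qquad
\beta(s)=\frac{3s\,[\,s+2\gamma(s-2m_K^2)\,]}{(2s+4m_K^2)\,q_J^2}\,.
\end{equation}
For $s\ge s_1$ the function $\beta$ is positive and increasing. In both fits
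$\beta(s_1)>0.52$, $\beta(s_K)>0.83$, $\beta(s_2)<1.17$ and $\beta(s_3)<2.54$.
Since $t_\psi$ increases with both $x$ and $\beta$, it is bounded on any
interval by inserting the extreme values of these two variables. This yields
\begin{align}
t_\psi&>0.165\ \text{ on }[s_1,s_K]\,, &
0.170<t_\psi&<0.217\ \text{ on }[s_K,s_2]\,,\nonumber\\
t_\psi&<0.243\ \text{ on }[s_2,s_3]\,, &
t_\psi\le x_3&<0.231\ \text{ above }s_3\,,
\end{align}
and therefore
\begin{equation}\label{eq:T2}
T_\psi<0.243/0.165=1.473\,.
\end{equation}

\section{Phenomenological discussion}\label{pheno}

We use $b_\psi=34.7\%$~\cite{PDG} and the BaBar value
$b_X=(4.1\pm1.3)\%$~\cite{BaBar}. Equation~\eqref{eq:data} then gives
$\rho=0.576$, with uncertainties of $16\%$ from $\R_{\pi\pi}$ and $32\%$ from
$b_X$. Uncertainties of different measurements are treated as uncorrelated.

LHCb finds $52\%$ of the $J/\psi\pi^+\pi^-$ events with
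$0.775<\sqrt s<1.55\GeV$ in the window $I$~\cite{LHCbphis}. This somewhat
overestimates $W$, since it omits the events outside that range. An estimate
for the full range follows from three other numbers. The rate in $I$ is
$(21.7\pm1.1\pm0.7)\%$ of the $J/\psi\phi(\to K^+K^-)$ rate~\cite{LHCbconf}, the
total rate is $(19.79\pm0.47\pm0.52)\%$ of the $J/\psi\phi$
rate~\cite{LHCbJpipi}, and $\B[\phi\to K^+K^-]=49.1\%$~\cite{PDG}. Together they
give $W=0.54\pm0.04$. Lowering $W$ weakens all of our bounds, and we adopt
$W=0.50\pm0.04$.

\begin{table}
\caption{\label{tab:r}Allowed ranges of $\bar k$ and $r$ for $W=0.50$ and
$\rho=0.576$. The limits on $r$ scale as $\sqrt{\R_{\pi\pi}/b_X}$ and have a
common uncertainty of $18\%$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\bar k$ & $r$\\
\hline
$\kappa=1$ & $0.412$--$0.694$ & $0.91$--$1.18$\\
$\kappa=2$ & $0.327$--$0.710$ & $0.90$--$1.33$\\
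$\kappa=3$ & $0.271$--$0.718$ & $0.895$--$1.46$\\
no assumption & $\le0.740$ & $\ge0.88$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The limits from Eqs.~\eqref{eq:bound0} and~\eqref{eq:bound} are given in
Table~\ref{tab:r}. For $\kappa=1$ they can be written as
\begin{equation}\label{eq:result}
r=(1.05\pm0.14_{\rm FSI}\pm0.09_{\R})\,\sqrt{4.1\%/b_X}\,.
\end{equation}
The first uncertainty is the full range over all spectra with the given $W$.
The error on $b_X$ contributes a further $\pm0.17$, and that on $W$ moves the
upper limit by $0.03$. The lower limit hardly depends on $\kappa$. For
orientation, the vertex~\eqref{eq:V} with common $J/\psi$ and $\psi(2S)$
couplings has $c(s_0)=0.35$ and $c(s_\psi)=0.78$, a change by a factor of
$2.2$.

These results should be compared with those of Ref.~\cite{Chen}. There
$g_X/g_\psi=0.68$ and $h_X/h_\psi=0.39$ in Fit~I, and $0.67$ and $0.40$ in
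Fit~II. Both fits give $V_X/V_\psi=0.445$ at $s_K$, close to the $f_0(980)$
peak. The origin of the difference is the normalization. The spectra are
fitted as numbers of events, and the factor $C$ that converts a width into
events is stated to be the same for the two processes [see the text after
Eq.~(28) of that paper]. However, the yields are proportional to
$\varepsilon_Yb_Y\Gamma_Y^\pi$, where the efficiencies satisfy
$\varepsilon_\psi/\varepsilon_X=0.57\pm0.01$~\cite{LHCbXpipi}. Hence
\begin{equation}
\xi\equiv\frac{C_X}{C_\psi}=\frac{\varepsilon_Xb_X}{\varepsilon_\psi b_\psi}
=0.21\pm0.07\,,
\end{equation}
and $\xi=1$ would correspond to $b_X=20\%$. The published parameters bear this
out. At $s_K$ they give a ratio of spectra $k\,(V_X/V_\psi)^2=0.118$. This
matches the ratio of raw LHCb yields, $155/1301=0.119$, and is far from the
ratio of widths $\rho$.

The fitted $X(3872)\pi^+\pi^-$ spectrum depends on $C_X$ and $V_X$ only through
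$C_XV_X^2$. With the correct normalization, the same dipion curves are
therefore obtained by multiplying $g_X$ and $h_X$ by $\xi^{-1/2}=2.2$. For both
fits this gives
\begin{equation}
g_X/g_\psi\simeq1.5\,,\qquad h_X/h_\psi\simeq0.9\,,\qquad
V_X(s_K)/V_\psi(s_K)=0.98\,,
\end{equation}
in agreement with Eq.~\eqref{eq:result}.

The largest uncertainty in $r$ comes from $b_X$. By Eq.~\eqref{eq:bound0},
$r\le1/2$ requires $b_X\ge(13\pm2)\%$, about three times the BaBar value. Since
BaBar measures a quantity proportional to $1/b_X$, the significance is best
judged from $r^2\ge0.78\pm0.28$. By itself this disfavors $r=1/2$ at only about
two standard deviations. It has also been argued that $b_X$ for the bound state
alone exceeds the value measured for the whole resonance
feature~\cite{Braaten}. Equation~\eqref{eq:result} can be rescaled to any such
value. With the measured $b_X$, the data show no suppression of the $X(3872)$
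coupling.

A suppression by one half would in any case not distinguish the $X(3872)$ from
a charmonium state with the same quantum numbers. This can be seen in the
$\phi$ mode, where the $\chi\equiv\chi_{c1}(1P)$ has been observed. Relative to
$B_s^0\to J/\psi\phi$, the $\chi\phi$ and $\psi(2S)\phi$ rates are
$0.189\pm0.024$~\cite{LHCbchi} and $0.489\pm0.036$~\cite{LHCbpsi}, so their
ratio is $\rho_\chi=0.387\pm0.056$. The $B_s^0Y\phi$ vertex of
Refs.~\cite{Wang,Chen} gives a width proportional to $g_{Y\phi}^2q_Y^3$. At
$s=m_\phi^2$, with $m_\chi=3.51067\GeV$, we have $(q_\chi/q_\psi)^3=1.474$ and
$k=0.583$. It follows that
\begin{equation}\label{eq:phi}
\frac{g_{\chi\phi}}{g_{\psi\phi}}=0.51\pm0.04\,,\qquad
r_\phi\equiv\frac{g_{X\phi}}{g_{\psi\phi}}=0.59\pm0.10\,.
\end{equation}
With an $S$-wave weight $q_Y$ in place of $q_Y^3$, the two numbers become
$0.58$ and $0.50$. Either way, the criterion of Ref.~\cite{Chen} would classify
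the $\chi_{c1}(1P)$ as exotic too.

A more informative quantity is the double ratio $r/r_\phi$, in which $b_X$
cancels. LHCb noted that $\R_{\pi\pi}$ is about three times
$\R_\phi$~\cite{LHCbXpipi}. With $r_\phi$ defined by the $q_Y^3$ weight,
Eq.~\eqref{eq:bound0} gives
\begin{equation}
\frac r{r_\phi}\ge
\Big[\frac{\R_{\pi\pi}}{\R_\phi}\,\frac{k(m_\phi^2)}{k_0}\Big]^{1/2}
=1.49\pm0.14\,.
\end{equation}
No choice of dipion spectrum therefore reconciles the two modes with a single
coupling ratio, at the level of three standard deviations.

Whether this difference is special to the $X(3872)$ can be tested. Suppose that
the $X(3872)$ and the $\chi_{c1}(1P)$ are produced alike up to a constant, in
the sense that $|f_\chi^\pi/f_X^\pi|=g_{\chi\phi}/g_{X\phi}$ for $s<s_X$. The
function $(q_\chi/q_X)^3$ increases with $s$. It equals $1.730$ at $s_0$ and
$2.527$ at $m_\phi^2$. The hypothesis then requires
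\begin{equation}\label{eq:chi}
\frac{\B[B_s^0\to\chi_{c1}(1P)\pi^+\pi^-]}{\B[B_s^0\to\psi(2S)\pi^+\pi^-]}
\ge\frac{1.730}{2.527}\,\rho_\chi\,\frac{\R_{\pi\pi}}{\R_\phi}=0.74\pm0.18\,,
\end{equation}
independently of $b_X$ and of the FSI. We know of no measurement of this ratio.
A value well below the limit would show that the two axial states are produced
differently.

We turn to the kaon modes. The LHCb amplitude analysis of
$B_s^0\to J/\psi K^+K^-$ describes the $S$ wave by splines, with no resonance
model. It finds fit fractions of $(10.69\pm0.12\pm0.57)\%$ for the $S$ wave and
$(70.5\pm0.6\pm1.2)\%$ for the $\phi$~\cite{LHCbJKK}. These are defined through
the amplitudes at zero decay time. The $S$ wave is $CP$ odd, while the $\phi$
mode is only $26\%$ $CP$ odd. With the ratio $\Gamma_H/\Gamma_L\simeq0.88$ of
the widths of the $B_s^0$ mass eigenstates~\cite{PDG}, integration over time
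raises the relative $S$-wave rate by
$(0.26+0.74\,\Gamma_H/\Gamma_L)^{-1}\simeq1.1$. Hence
\begin{equation}
Q_J=1.1\times\frac{10.69}{70.5}\times\frac{0.491}{0.1979}=0.414\pm0.028\,.
\end{equation}
Equations~\eqref{eq:Q}, \eqref{eq:T1} and~\eqref{eq:T2} now give
\begin{equation}\label{eq:Qresult}
\frac{\B[B_s^0\to\psi(2S)(K^+K^-)_{S\text{-wave}}]}
     {\B[B_s^0\to\psi(2S)\pi^+\pi^-]}\le
\begin{cases}
0.90\pm0.09 & \text{for constant }V_\psi/V_J\,,\\
1.22\pm0.13 & \text{for the vertex~\eqref{eq:V}}\,.
\end{cases}
\end{equation}
Reference~\cite{Chen} predicts $2.22\pm0.30$ (Fit~I) and $2.09\pm0.29$ (Fit~II)
for the non-$\phi$ ratio. In that model the non-$\phi$ rate is $S$ wave, apart
from a small contact $D$ wave. The predictions exceed the second limit in
Eq.~\eqref{eq:Qresult} by about three standard deviations. Thus no form factors
can reproduce them together with the $J/\psi$ data and the common charmonium
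vertex of that model. This conclusion involves neither $b_X$ nor $\xi$.

A possible reason is that the fit had to describe the non-$\phi$
$X(3872)K^+K^-$ events without tensor or excited vector resonances. In the
$J/\psi$ mode the $S$ wave makes up only about a third of the non-$\phi$
rate~\cite{LHCbJKK}. For constant $V_X/V_J$ our bound is
$Q_X\le0.97\pm0.10$, whereas the measured non-$\phi$ ratio is about
2~\cite{Chen,PDG}, with a large uncertainty. An angular analysis is needed to
isolate the $S$ wave and to test these limits.

\section{Conclusions}\label{conclu}

We have derived bounds on $X(3872)$ and $\psi(2S)$ production in $B_s^0$ decays
that do not depend on the form of the $\pi\pi$--$K\bar K$ interaction. With the
measured $X(3872)\to J/\psi\pi^+\pi^-$ branching fraction, the ratio of the
dipion couplings is at least $0.88$. It lies between $0.91$ and $1.18$ if the
$J/\psi$ and $\psi(2S)$ amplitudes have the same shape, and all these limits
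carry an experimental uncertainty of $18\%$. The earlier value of about one half
moves into this interval once the event samples are normalized correctly. The
remaining dependence on the spectrum can be removed experimentally, since
$\bar k$ is the average of a known function over the efficiency-corrected
$\psi(2S)\pi^+\pi^-$ events.

These results do not decide the structure of the $X(3872)$. They show that the
size of its coupling relative to the $\psi(2S)$ is not evidence against a
charmonium interpretation. The comparison with the $\chi_{c1}(1P)$ in
Eq.~\eqref{eq:chi} provides a test that is free of both the FSI and the absolute
branching fraction. For an $s\bar s$ source we have also obtained upper limits
on the $S$-wave $B_s^0\to\psi(2S)K^+K^-$ rate, which are roughly half of the
existing prediction.

\end{document}
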